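# Dipolar blockade of superfluidity in a 2D optical lattice bilayer of Fermi molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the superfluid density of dipolar fermions in two parallel square lattices, with no mean-field approximation. The bounds hold at every filling, coupling and temperature, with or without repulsion inside the layers. Let $t$ be the hopping, $U$ the on-site interlayer attraction, $g$ the dipolar energy at one lattice spacing, and $J=t^2/U$. We prove that the Berezinskii-Kosterlitz-Thouless temperature, defined by the Nelson-Kosterlitz criterion, is at most of order $J(J/g)^{1/6}$. In terms of the coupling strength $\chi$ and the layer spacing $\Lambda$, this is $t\Lambda^{13/6}\chi^{-4/3}$. The $t^2/U$ law of BCS theory therefore overestimates the transition temperature by a factor that diverges at strong coupling. So does the optical sum rule, even when evaluated exactly. The cause is the dipolar tail, which allows only a small fraction of the dimer hops to be resonant. We also give a weaker bound with explicit constants.

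*Introduction.-* In layered superconductors with tightly bound pairs, the transition temperature is set by the phase stiffness. Polar molecules in optical lattices allow this regime to be studied with long-range interactions. Camacho-Guardian and Paredes [1] computed the critical temperature and superfluid density of a half-filled lattice bilayer within BCS theory, and found a crossover to a superfluid of dimers. Numerical work on this and related models shows that density order competes with the superfluid [2,3,4]. Recent rigorous work on strong pairing concerns short-range interactions [5].

The best general bound we know on the Berezinskii-Kosterlitz-Thouless (BKT) temperature comes from the optical sum rule [6,7]. For this lattice it gives $T_{BKT}\le t/\pi$. With a BCS momentum distribution it gives an approximate bound of order $t^2/U$ [7], which phase-fluctuation calculations refine [8].

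Here we show that the dipolar bilayer lies parametrically below $t^2/U$, uniformly in the filling. We need no knowledge of the density order, so incommensurate states and supersolids are covered. The proof builds on two known ideas. One is to apply the sum rule after a Schrieffer-Wolff rotation [9], as has been done for narrow bands [10]. The other is the stability argument of Efros and Shklovskii [11], whose consequences for clean lattices are discussed in [12]. The new steps are a multiscale count of resonant hops, valid for every configuration, and its use to bound the exact stiffness.

*Model.-* We set the lattice constant and $k_B$ to one. Each layer $\sigma=A,B$ is a periodic lattice of $\Omega=L^2$ sites holding $N=\nu\Omega$ fermions, with $\nu$ arbitrary. Dipoles $d$, perpendicular to layers a distance $\lambda$ apart, interact through

$$V(r)=d^2\frac{r^2-2\lambda^2}{(r^2+\lambda^2)^{5/2}},\qquad W(r)=\frac{d^2}{r^3}$$

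between and within layers. Both potentials are summed over periodic images. The Hamiltonian is $H=K+E$, with

$$K=-t\sum_\alpha\tau_\alpha,\qquad E=\sum_{x,y}V(x-y)n_{xA}n_{yB}+\frac\kappa2\sum_{\sigma}\sum_{x\ne y}W(x-y)n_{x\sigma}n_{y\sigma}.\tag{1}$$

Here $\alpha=(x\to y,\sigma)$ is a directed nearest-neighbor hop, $\bar\alpha$ is its reverse, and $\tau_\alpha=c^\dagger_{y\sigma}c_{x\sigma}$. We call $\alpha$ *available* when $1_\alpha\equiv n_{x\sigma}(1-n_{y\sigma})=1$. We allow $0\le\kappa\le1$. The model of [1] is $\kappa=0$, up to a factor $1/2$ that only rescales $d^2$. The full dipolar interaction is $\kappa=1$.

With the parameters $\Lambda=\lambda$ and $\chi=d^2/2t\lambda$ of [1], the energy scales are

$$U=\frac{2d^2}{\lambda^3}=\frac{4t\chi}{\Lambda^2},\qquad g=d^2=2t\chi\Lambda,\qquad J=\frac{t^2}{U}.\tag{2}$$

We fix any $\Lambda_0$ and take $0<\Lambda\le\Lambda_0$. Positive constants $C,c$ depend only on $\Lambda_0$ and may change from line to line. In particular $g\le CU$.

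The planar Fourier transform of $V$ is $-2\pi d^2qe^{-\lambda q}$. Poisson summation over reciprocal lattice vectors $G$ then shows that the matrix $-V(x-y)$ is bounded below by

$$U_*=\min_q\,2\pi d^2\sum_G|q+G|\,e^{-\lambda|q+G|}>0.\tag{3}$$

The ratio $U_*/U$ is continuous in $\Lambda$. It tends to one as $\Lambda\to0$, because $|V(r)|\le2g/r^3$. Hence $U_*\ge cU$.

Let $m=n_A-n_B$, and let $E_d(n)$ be the value of $E$ in the fully paired configuration $n_A=n_B=n$. Up to a constant, $E_d=\frac12\sum_{x\ne y}v(x-y)n_xn_y$ with $v=2V+2\kappa W$. As in Lieb's reflection argument [13], we compare a configuration with its two paired versions:

$$E=\frac{E_d(n_A)+E_d(n_B)}2-\frac12\sum_{x,y}V(x-y)m_xm_y\ \ge\ \frac{E_d(n_A)+E_d(n_B)}2+\frac{U_*}2\sum_xm_x^2.\tag{4}$$

*Critical temperature.-* Let $e_\alpha\in\{0,\pm1\}$ be the horizontal displacement of $\alpha$. Let $F(\Theta)$ be the exact free energy after replacing $\tau_\alpha$ by $e^{i\Theta e_\alpha}\tau_\alpha$. The superfluid density, expressed as the stiffness of the pair phase, is

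$$D(T)=\frac{F''(0)}{4\Omega}.$$

As in [1,7], we locate the transition by the Nelson-Kosterlitz criterion [14]. Thus $T_{BKT}$ is the supremum of the temperatures with $\limsup_{L\to\infty}D\ge2T/\pi$, or zero if there are none. The two bounds on $D$ below do not rely on this criterion.

**Theorem 1.** For all parameters and $L\ge3$,

$$D\le\min\left\{\frac t4,\ \frac{4t^2+2tT\ln2}{U_*}\right\}.\tag{5}$$

**Theorem 2.** For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$ and $\Lambda_0$, such that

$$D\le\varepsilon T+C_\varepsilon\,J\,(J/g)^{1/6}\tag{6}$$

for all $\chi$, $\Lambda\le\Lambda_0$, $\kappa$, $N$ and $T$, once $L$ is large enough. The threshold for $L$ does not depend on $N$ or $T$.

Both proofs use the fact that the second-order response to a perturbation lowers the free energy. For any smooth Hermitian family this gives

$$F''(0)\le\langle H''(0)\rangle.\tag{7}$$

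Applied directly to (1), this is the sum rule $D\le-\langle K\rangle/8\Omega$.

To prove Theorem 1, let $s=\langle m_x^2\rangle$ and condition the Gibbs state on the configuration $n_B$. Write the one-body density matrix of layer $A$ as $(1+\Gamma)/2$, so that $\mathrm{Tr}\,\Gamma^2\le\Omega$. The hopping matrix and $\mathrm{diag}(2n_B-1)$ are orthogonal in the Hilbert-Schmidt product, with squared norms $4t^2\Omega$ and $\Omega$. Their products with $\Gamma$ are the conditional means of $2K_A$ and $\Omega-2\sum m_x^2$. Bessel's inequality, averaged over $n_B$, gives $(\langle K_A\rangle/t\Omega)^2+(1-2s)^2\le1$. Hence

$$|\langle K\rangle|\le4t\Omega\sqrt{s(1-s)}.\tag{8}$$

Let $F_d$ be the classical free energy of $E_d$. A paired trial state gives $F\le F_d$. The entropy of the Gibbs state is at most that of its occupation numbers. For either layer, this is at most the entropy of $n_\sigma$ plus $\Omega h(s)$, where $h$ is the binary entropy, since $n_\sigma$ and the bits $m_x^2$ determine the other layer. Equation (4) then gives

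$$F\ge F_d+\langle K\rangle+\Omega\,[\,U_*s/2-Th(s)\,].$$

Using (8) and $h(s)\le2\ln2\sqrt{s(1-s)}$ [15], we find $\sqrt{s/(1-s)}\le(8t+4T\ln2)/U_*$. Since $D\le\frac t2\sqrt{s(1-s)}$, Eq. (5) follows. ∎

The next three sections prove Theorem 2. Until the final step we assume that $J/g$ is small. Then $t/U\le C(J/g)^{1/2}$ is also small.

*Effective Hamiltonian.-* Define the energy cost of a hop by $[E,\tau_\alpha]=\omega_\alpha\tau_\alpha$. We take $\omega_\alpha$ to be linear in the occupations of the modes other than $x\sigma$ and $y\sigma$. It then commutes with $\tau_\alpha$, and $\omega_{\bar\alpha}=-\omega_\alpha$. The absolute values of its coefficients sum to at most $CU$.

Since $\omega_\alpha$ can vanish, we cut off the energy denominators. Put $f(\omega)=1/\omega$ for $|\omega|\ge U_*/2$ and $f(\omega)=4\omega/U_*^2$ otherwise. The function $\zeta=1-\omega f$ lies in $[0,1]$ and vanishes for $|\omega|\ge U_*/2$. Define

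$$S(\Theta)=-t\sum_\alpha e^{i\Theta e_\alpha}f(\omega_\alpha)\tau_\alpha,\qquad K_r(\Theta)=-t\sum_\alpha e^{i\Theta e_\alpha}\zeta(\omega_\alpha)\tau_\alpha.\tag{9}$$

The operator $S$ is anti-Hermitian, and $K+[S,E]=K_r$ for every $\Theta$. An omitted argument means $\Theta=0$.

Call $Z=\sum_\alpha z_\alpha$ a *hop sum* if $z_\alpha=\varphi_\alpha(\omega_\alpha)\tau_\alpha$, with $\varphi_\alpha$ bounded by $C$ and Lipschitz with constant $C/U$. The operators $K/t$, $K_r/t$, $US/t$ and their $\Theta$ derivatives are hop sums.

If $\alpha$ and $\beta$ share no site, then $\tau_\alpha$ and $\tau_\beta$ commute. Moreover, $\tau_\beta$ shifts $\omega_\alpha$ by a second difference of $V$ or $\kappa W$, which is $O(g\,r_{\alpha\beta}^{-5})$ at distance $r_{\alpha\beta}$. For terms of any two hop sums we therefore have

$$\|[z_\alpha,z_\beta]\|\le k_{\alpha\beta}\equiv C(1+r_{\alpha\beta})^{-5}.$$

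By the Jacobi identity, $\|[z_\alpha,[z_\beta,z_\gamma]]\|$ is at most

$$C\min\{k_{\beta\gamma},\,k_{\alpha\beta}+k_{\alpha\gamma}\}\le Ck_{\beta\gamma}^{1/2}\big(k_{\alpha\beta}^{1/2}+k_{\alpha\gamma}^{1/2}\big).$$

As $r^{-5/2}$ is summable in two dimensions,

$$\|[Z_1,[Z_2,Z_3]]\|\le C\Omega.\tag{10}$$

Taylor's formula with integral remainder now gives, in operator norm,

$$\tilde H\equiv e^SHe^{-S}=E+K_r+\tfrac12[S,K+K_r]+O(\Omega t^3/U^2).\tag{11}$$

A commutator of two hop sums contains three kinds of terms $[z_\alpha,z_\beta]$:

1. If $\beta=\bar\alpha$, the term is diagonal in the occupations.
2. If $\alpha$ and $\beta$ follow the same directed bond $b$ in opposite layers, the term is a bounded diagonal factor times the dimer hop $B_b=\tau_{bA}\tau_{bB}$.
3. Otherwise, the term changes $m_z$ at some definite site $z$ by a fixed nonzero amount.

The terms of the first kind in (11) add up to

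$$E_2(n_A,n_B)=-t^2\sum_\alpha f(\omega_\alpha)\,[1+\zeta(\omega_\alpha)]\,1_\alpha.\tag{12}$$

Changing one occupation changes $E_2$ by at most $CJ$. For a configuration of $N$ dimers, put $\mathcal E(n)=E_d(n)+E_2(n,n)$, and define the excess energy $X(n)=\mathcal E(n)-\min\mathcal E$.

From now on $\langle\cdot\rangle_\sim$ denotes the Gibbs state of $\tilde H$, and probabilities refer to this state. It is invariant under the lattice symmetries and the exchange of layers. We write

$$\tilde s=\langle m_x^2\rangle_\sim,\qquad\eta=\langle X(n_A)\rangle_\sim/\Omega,\qquad\xi=\eta+U\tilde s.$$

*Dipolar blockade.-* Fix a dimer configuration $n$ and a lattice direction $e$. By a row we mean a lattice line parallel to $e$. For an available bond $b=(x_b\to x_b+e)$, let $\Delta_b$ be the change in $E_d$ when the dimer hops. Then $|\Delta_b|\le Cg$.

Available bonds of the same direction share no site, so any set of these hops can be made together. The resulting change in $E_d$ is

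$$\sum_b\Delta_b+\sum_{b<b'}w(x_b-x_{b'}),\qquad w(r)=2v(r)-v(r+e)-v(r-e),\tag{13}$$

where $|w(r)|\le Cg|r|^{-5}$.

Along a row, $v''(r)=24(1+\kappa)g\,r^{-5}[1+O(\lambda^2/r^2)]$. There are therefore constants $\ell_0$ and $c_0$ such that

$$w(\ell e)\le-3\delta_\ell\quad\text{for }\ell_0\le\ell\ll L,\qquad\text{where }\delta_r\equiv c_0\,g\,r^{-5}.\tag{14}$$

The periodic images contribute only $O(gL^{-5})$. We decrease $c_0$ so that $\delta_1\le U_*/2$. By (14), two nearly costless hops in one row lower the energy when made together. The following lemma makes this exclusion quantitative.

**Lemma.** There is $c_1>0$ with the following property. If $R\ge1$ is a power of two, $JR^5\le c_1g$ and $L\gg R$, the available bonds of direction $e$ in any configuration satisfy

$$\#\{b:\Delta_b\le\delta_R\}\le C\left(\frac\Omega R+\frac{R^6X}{g}\right),\qquad\#\{b:\Delta_b\le-\delta_R\}\le C\,\frac{R^6X}{g}.\tag{15}$$

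*Proof.* For $1\le r\le R$, define an $r$-move to be one hop, or two hops within distance $r$ in a row, that lowers $E_d$ by at least $\delta_r$. We locate a move at its first bond. Consider a family of $r$-moves whose locations within each row are more than $r/2$ apart. We claim that it has at most $Cr^6X/g$ members.

Choose a maximal subfamily with mutual distances at least $Mr$, where $M$ is a large constant, and make all its moves together. The cross terms in (13) cost at most $Cg(Mr)^{-5}$ per move. The change in $E_2$ costs at most $CJ$ per move. For $M$ large and $c_1$ small, $\mathcal E$ thus drops by at least $\delta_r/2$ per move. It cannot drop by more than $X$, so the subfamily has at most $2X/\delta_r$ members.

Every original move lies within $Mr$ of a chosen one. A disk of that radius meets at most $Cr$ rows and contains at most $C$ moves per row. The family therefore has at most $CrX/\delta_r$ members, which proves the claim.

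Now take either set in (15). Keep a maximal subset whose spacing within rows is at least $\ell_0$. This retains at least a fraction $1/(2\ell_0)$ of the bonds. Let $\ell_b$ be the distance from a retained bond to the next one in its row, with $\ell_b=L$ if it is alone.

Suppose $r/2<\ell_b\le r$, where $r\le R$ is a power of two. Then $b$ and its successor together change $E_d$ by at most $2\delta_R-3\delta_r\le-\delta_r$. These pairs form a family of the type in the claim. Summing over $r$, at most $CR^6X/g$ retained bonds have $\ell_b\le R$.

The distances $\ell_b$ in an occupied row add up to $L$, so at most $\Omega/R$ bonds have $\ell_b>R$. This proves the first bound. For the second set, each bond with $\ell_b>R$ is by itself an $R$-move, and the claim applies again. ∎

We now turn the count into a bound on dimer tunneling. Let $P_{b,I}$ project on the configurations in which $b$ is available in $n_A$ and $\Delta_b(n_A)\in I$. A hop reverses the sign of $\Delta_b$, so $B_bP_{b,I}=P_{\bar b,-I}B_bP_{b,I}$. For a diagonal operator $\phi$ with $\|\phi\|\le1$, the Cauchy-Schwarz inequality gives

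$$|\langle\phi B_bP_{b,I}\rangle_\sim|\le\langle P_{b,I}\rangle_\sim^{1/2}\,\langle P_{\bar b,-I}\rangle_\sim^{1/2}.$$

Divide the real line into $[-\delta_R,\delta_R]$ and the intervals $\pm(\delta_r,\delta_{r/2}]$ for $r=1,2,4,\dots,R$, reading $\delta_{1/2}$ as $\infty$. By (15) and translation invariance, the central interval contributes at most $C(1/R+R^6\eta/g)$. For each other interval, one of the two probabilities is at most $C(1/r+r^6\eta/g)$ and the other is at most $Cr^6\eta/g$. These intervals contribute in total at most $C[(R^5\eta/g)^{1/2}+R^6\eta/g]$. The square root is the geometric mean of $1/R$ and $R^6\eta/g$, so

$$|\langle\phi B_b\rangle_\sim|\le C\left(\frac1R+\frac{R^6\eta}{g}\right).\tag{16}$$

*Superfluid density.-* We first show that all off-diagonal contributions are controlled by

$$Q=\frac JR+\frac{t^3}{U^2}+\left(\frac tU+\frac{JR^6}{g}\right)\xi.\tag{17}$$

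A term of the third kind has no matrix element between two states with $m_z=0$. Its expectation is thus at most $2\sqrt{\tilde s}$ times its norm. These norms sum to at most $C\Omega$, and $J\sqrt{\tilde s}\le t^3/U^2+t\tilde s$. Together with (16), this gives

$$J\,\big|\langle\text{off-diagonal part of }[Z_1,Z_2]\rangle_\sim\big|\le C\Omega Q.\tag{18}$$

Next consider the resonant hops in $K_r$. If $\alpha=(x\to y,A)$ is available and $b$ is its bond, the identity in (4) yields

$$\omega_\alpha=\tfrac12\Delta_b(n_A)+[V(y-x)-V(0)]-\sum_z[V(y-z)-V(x-z)]\,m_z.$$

The first bracket is at least $U_*$, by (3). So $\omega_\alpha\le U_*/2$ requires either that the last sum reach $U_*/4$ or that $\Delta_b\le-U_*/2$.

By Markov's inequality, the first event has probability at most $C\tilde s$. By (15) at $R=1$, the second has probability at most $C\eta/g$. Since $|\Delta_b|\le Cg$, the second event is empty unless $g\ge cU$. Hence

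$$\mathrm{Prob}\,(1_\alpha=1,\ \omega_\alpha\le U_*/2)\le C\xi/U.\tag{19}$$

This holds for both $\alpha$ and $\bar\alpha$, so Cauchy-Schwarz gives $|\langle\zeta(\omega_\alpha)\tau_\alpha\rangle_\sim|\le C\xi/U$. Therefore

$$|\langle K_r\rangle_\sim|+|\langle K_r''\rangle_\sim|\le C\Omega Q.\tag{20}$$

We can now bound $\xi$. Using the paired configuration that minimizes $\mathcal E$ as a trial state in (11), we have $F\le\min\mathcal E+C\Omega t^3/U^2$. In the other direction, $F\ge\langle\tilde H\rangle_\sim-T\Omega\ln4$. Equation (4) and the Lipschitz bound on $E_2$ give

$$\langle E+E_2\rangle_\sim\ge\min\mathcal E+\Omega\eta+(U_*/2-CJ)\,\Omega\tilde s.$$

The other terms of (11) are bounded by (18) and (20). Comparing the two estimates of $F$, we obtain

$$\xi\le C(T+Q).\tag{21}$$

To bound the stiffness, note that $F(\Theta)$ is unchanged if we conjugate $H(\Theta)$ by the unitary $\exp(\Theta S'+\Theta^2S''/2)$. Applying (7) to the conjugated family gives

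$$4\Omega D\le\big\langle K''+2[S',K']+[S'',H]+[S',[S',H]]\big\rangle.$$

We eliminate $E$ using the derivatives of $[S,E]=K_r-K$. We then pass to the rotated state through $\langle O\rangle=\langle e^SOe^{-S}\rangle_\sim$. By (10),

$$4\Omega D\le\big\langle K_r''+[S,K_r'']+[S'',K]+[S',K'+K_r']\big\rangle_\sim+C\Omega t^3/U^2.\tag{22}$$

In the three commutators, the diagonal operator $t^2e_\alpha^2f(\omega_\alpha)[\tau_\alpha,\tau_{\bar\alpha}]$ has coefficients $-\zeta(\omega_\alpha)$, $-1$ and $1+\zeta(\omega_\alpha)$. They cancel exactly, so virtual pair breaking drops out. Only off-diagonal terms remain, and (18) and (20) give

$$D\le CQ.\tag{23}$$

It remains to choose $R$. Fix a small $\vartheta>0$ and suppose $J/g\le\vartheta^2$. Let $R$ be the largest power of two with $JR^6\le\vartheta g$. The lemma applies for $\vartheta\le c_1$. Also $t/U\le C\vartheta$ and $t^3/U^2\le CJ(J/g)^{1/2}$. Equations (17) and (21) then give

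$$Q\le C\vartheta^{-1/6}J(J/g)^{1/6}+C\vartheta\,(T+Q).$$

For small $\vartheta$ we can absorb the last $Q$, and

$$Q\le C\vartheta T+C\vartheta^{-1/6}J(J/g)^{1/6}.\tag{24}$$

With $\vartheta$ small enough in terms of $\varepsilon$, Eqs. (23) and (24) prove (6) in this range.

If instead $J/g>\vartheta^2$, it suffices to show $D\le\varepsilon T+C_\varepsilon J$. This follows from the second bound in (5) when $t/U\le c\varepsilon$, and from $D\le t/4$ otherwise. Theorem 2 is proved. ∎

*Berezinskii-Kosterlitz-Thouless temperature.-* Taking $\varepsilon=1/\pi$ in (6) and using (2), we obtain the main result. At every filling and coupling,

$$T_{BKT}\le C\,\frac{t^2}{U}\left(\frac{t^2}{Ug}\right)^{1/6}=C'\,t\,\Lambda^{13/6}\chi^{-4/3}.\tag{25}$$

Theorem 1 gives the explicit bound

$$T_{BKT}\le\frac{2\pi t^2}{U_*-\pi t\ln2}\qquad\text{for }U_*>\pi t\ln2.\tag{26}$$

In the BCS scheme of [1], at half filling and $U\gg t$, the gap tends to $U/2$. The stiffness then tends to $\sum_k\epsilon_k^2/4\Omega U=J$, where $\epsilon_k$ is the band energy. That scheme thus gives $T_{BKT}\simeq\pi J/2$. By (25), this is too large by a factor that grows at least as $\chi^{1/3}$.

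The optical sum rule cannot yield (25), however accurately it is evaluated. For fixed $0<\nu<1$, all $T\le J$, small enough $J/g$ and large $L$, there is $c_\nu>0$ with

$$-\langle K\rangle/8\Omega\ge c_\nu J.\tag{27}$$

To see this, write $\langle K\rangle=\langle K+[S,H]\rangle=2\langle E_2\rangle_\sim+O(\Omega Q)$. Equations (12) and (19) then give $-\langle K\rangle/\Omega\ge cJp-CQ$, where $p=\langle1_\alpha\rangle_\sim$. By (24), $Q/J$ can be made arbitrarily small, so it suffices to bound $p$ from below.

Up to a constant, $E_d=-\frac12\sum_{x\ne y}v(x-y)\,n_x(1-n_y)$. Any path from an occupied site to an empty one contains an available bond. Hence $\langle n_x(1-n_y)\rangle_\sim\le\min\{1,p|x-y|_1\}$, and the mean of this energy is at least $-Cg\sqrt p$ per site.

A uniformly random configuration achieves at most $-cg\,\nu(1-\nu)$ per site on average, because $\sum_{r\ne0}V(r)\ge cg$. For $\Lambda\le1/\sqrt2$ this last inequality holds because all terms are nonnegative and $V(\sqrt2)\ge cg$. For larger $\Lambda$, the sum equals $U[1-\pi\Lambda^3\sum_G|G|e^{-\Lambda|G|}]$, and the bracket increases with $\Lambda$. By (21), the mean of $E_d$ exceeds its minimum by at most $CJ$ per site. Thus $\sqrt p\ge c\,\nu(1-\nu)$, which proves (27).

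The strong-coupling regime includes parameters proposed in [1]. For $\Lambda=1/2$ the minimum in (3) is at $q=0$, and the first four shells of the sum give $U_*>10.6\,t\chi$. Equation (26) becomes $T_{BKT}\le0.6\,t/(\chi-0.21)$, which improves on $t/\pi$ for $\chi>2.1$. A lattice constant of 520 nm, $\lambda=260$ nm and $d=1.5$ D give $g/h\simeq2.4$ kHz. For an illustrative hopping $t/h=100$ Hz we have $\chi\simeq24$. The model (1) then has $T_{BKT}<0.13$ nK at every filling, against 1.5 nK from $t/\pi$.

In conclusion, we have proved that the strongly coupled dipolar bilayer has a stiffness and a BKT temperature parametrically below the dimer hopping energy, whatever the filling. Our results are upper bounds. They do not establish that a superfluid exists, and they give no improvement at weak coupling. We have not evaluated the constant in (25), and we do not claim that the exponent $4/3$ is optimal.
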